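\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cont}{\mathfrak c}
\newcommand{\w}{{\wedge}}
\newcommand{\ww}{{\wedge\wedge}}
\newcommand{\pol}{{\vartriangleright}}
\DeclareMathOperator{\ho}{Hom}

\title[Short proofs on reflexivity and extensions]
{Short proofs on the reflexivity of extensions and of precompact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short and elementary proofs of two results of Galindo, Tkachenko,
Bruguera and Hern\'andez on Pontryagin duality:
\begin{enumerate}
\item The class of reflexive $P$-groups is closed under extensions, and so
is the class of reflexive protodiscrete groups whose compact subsets are
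finite.
\item Among precompact groups of bounded order, the reflexive ones are
those in which compact sets lie in compact subgroups and whose duals have
only finite compact sets.
\end{enumerate}
Both parts of (1) come from a single factorization of characters. We also
simplify two counterexamples of the same authors, one on extensions of
compact groups and one on $P$-modifications.
\end{abstract}

\maketitle

\section{Introduction}
Reflexive groups far from being locally compact were found among the
precompact groups in \cite{ACDT,GM} and among the $P$-groups in \cite{GRT}.
Galindo, Tkachenko, Bruguera and Hern\'andez \cite{GTBH} then looked for
general rules behind these examples. We collect their principal results in
one statement; the terms are defined at the end of this section.

\begin{theorem}[{\cite[Corollaries 3.3 and 3.5, Proposition 2.10]{GTBH}}]
\label{main}
Let $G$ be a topological Abelian group and $H$ a closed subgroup of $G$.
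\begin{enumerate}
\item If $H$ and $G/H$ are reflexive protodiscrete groups without infinite
compact subsets, then so is $G$.
\item If $H$ and $G/H$ are reflexive $P$-groups, then so is $G$.
\item If $G$ is precompact and of bounded order, then $G$ is reflexive
exactly when all compact subsets of $G^\w$ are finite and each compact
subset of $G$ lies in a compact subgroup of $G$.
\end{enumerate}
\end{theorem}

Our main concern is the extension theorem, items (1) and (2). The only
earlier proof we know is the original one. Its central task is to show that
a compact set $K\subset G^\w$ is trivial on an open subgroup. One restricts
$K$ to $H$ to find an open subgroup $U$ of $G$ such that $K$ is trivial on
$U\cap H$. In \cite{GTBH}, the set $K$ is then carried through the duals of
$U$, $U/(U\cap H)$ and $(U+H)/H$, and the argument ends with the theorem of
Banaszczyk, Chasco and Mart\'{\i}n-Peinador \cite{BCM} that open subgroups
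of reflexive groups are reflexive. Item (2) requires a second extension
result, for the property of being a $P$-group. It is obtained from a lemma
of \cite{DS} on the comparison of group topologies.

We keep the choice of $U$ and replace what follows it with one observation:
\[
L=(K\cdot U^\perp)\cap H^\perp
\]
is a compact set of characters of $G/H$, and every member of $K$ agrees on
$U$ with a member of $L$. The hypothesis on $G/H$ can thus be applied as it
stands, with no auxiliary duals and no appeal to \cite{BCM}. Read with
``$\sigma$-compact'' in place of ``compact'', the same lines show that $G$
is a $P$-group in case (2), so the second extension result is not needed
either. The complete proof consists of Lemmas~\ref{eval}, \ref{crit},
\ref{proto} and Proposition~\ref{ext}. It quotes only the classical facts
(F1)--(F3) below.

The observation rests on the familiar identity
$(U\cap H)^\perp=U^\perp\cdot H^\perp$. The property being transferred to
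$G$ is a case of the $g$-barrelledness introduced in \cite{CMT}, and the
corresponding linear result is that barrelledness is a three space property
\cite{RD}.

Item (3) is deduced in Proposition~\ref{bounded} directly from the duality
of compact groups. Sections~\ref{sec:ex} and~\ref{sec:P} treat the two
counterexamples announced in the abstract of \cite{GTBH}. In the first of
them, a homomorphism with two values takes the place of two transfinite
constructions, and the compact quotient can now be chosen metrizable.

\subsection{Notation and terminology}
Groups are Abelian and topologies are Hausdorff. The circle group $\T$ and
groups of characters are written multiplicatively, all other groups
additively. The \emph{dual} $G^\w$ of $G$ is the group of continuous
homomorphisms $G\to\T$, called \emph{characters}, with the compact-open
topology. We call $G$ \emph{reflexive} if the map
$\alpha_G\colon G\to G^\ww$, $\alpha_G(x)(\chi)=\chi(x)$, is a topological
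isomorphism.

Let $\T_+$ be the closed right half of $\T$. For $A\subset G$ and
$K\subset G^\w$ we write
\begin{gather*}
A^\pol=\{\chi\in G^\w:\chi(A)\subset\T_+\},\qquad
A^\perp=\{\chi\in G^\w:\chi(A)\subset\{1\}\},\\
\ker K=\{x\in G:\chi(x)=1\text{ for all }\chi\in K\}.
\end{gather*}
The sets $A^\pol$ with $A$ compact form a local base at $1$ in $G^\w$. We
shall often use that $\T_+$ contains no nontrivial subgroup.

A group is \emph{protodiscrete} if its open subgroups form a local base at
$0$, and is a \emph{$P$-group} if its $G_\delta$-sets are open. A $P$-group
is protodiscrete, since symmetric open neighborhoods $V_n$ of $0$ with
$V_{n+1}+V_{n+1}\subset V_n$ intersect in an open subgroup. Its countable
subsets are closed, hence also discrete, so its compact subsets are finite.
The \emph{$P$-modification} $PG$ is the group $G$ with the topology
generated by its $G_\delta$-sets.

A group $G$ is \emph{precompact} if its completion $\varrho G$ is compact,
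and \emph{$\omega$-bounded} if its countable subsets have compact closures.
An $\omega$-bounded group is pseudocompact, and a pseudocompact group is
precompact.

The following facts are classical.
\begin{enumerate}
\item[(F1)] A homomorphism from a subgroup of $G$ to $\T$ extends to a
homomorphism from $G$ to $\T$, because $\T$ is divisible.
\item[(F2)] If $U$ is an open subgroup of $G$, then $\ker U^\perp=U$ and
$U^\perp$ is compact. Indeed, the dual of the discrete group $G/U$ separates
points, is compact, and maps continuously onto $U^\perp$.
\item[(F3)] If a group $A$ has the topology generated by a point-separating
subgroup $B$ of $\ho(A,\T)$, then every character of $A$ belongs to $B$
\cite[Theorem~1.3]{CR}. Taking $A=G^\w$ and $B=\alpha_G(G)$, one sees that
$\alpha_G$ is onto whenever the compact subsets of $G$ are finite.
\end{enumerate}

\section{On the duality of protodiscrete groups}
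We first express reflexivity in terms of kernels. For $P$-groups,
Lemma~\ref{eval} and Lemma~\ref{crit}(a) go back to
\cite[Lemma~5.2 and Theorem~5.4]{GRT}.

\begin{lemma}\label{eval}
If $G$ is protodiscrete, then $\alpha_G$ is injective and open onto its
image. It is continuous if and only if $\ker K$ is open for every compact
set $K\subset G^\w$.
\end{lemma}

\begin{proof}
Let $U$ be an open subgroup of $G$. By (F2), $(U^\perp)^\pol$ is a
neighborhood of $1$ in $G^\ww$ whose preimage under $\alpha_G$ is
$\ker U^\perp=U$. This gives the first assertion. The second holds because
$\alpha_G(U)\subset K^\pol$ is equivalent to $U\subset\ker K$.
\end{proof}

\begin{lemma}\label{crit}
Let $G$ be a protodiscrete group without infinite compact subsets.
\begin{enumerate}
\item[(a)] $G$ is reflexive if and only if $\ker K$ is open for every
compact set $K\subset G^\w$.
\item[(b)] $G$ is a reflexive $P$-group if and only if $\ker K$ is open for
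every $\sigma$-compact set $K\subset G^\w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{eval} and (F3). Necessity in (b) follows
from (a) and the equality $\ker\bigcup_n K_n=\bigcap_n\ker K_n$. Conversely,
the condition in (b) makes $G$ reflexive by (a). By (F2), it also makes
$\bigcap_n U_n=\ker\bigcup_n U_n^\perp$ open for every sequence of open
subgroups $U_n$, so $G$ is a $P$-group.
\end{proof}

The next proposition contains item (3) of Theorem~\ref{main}. It is not used
in the proof of the extension theorem. The last paragraph of its proof is
the factorization argument of \cite[Proposition~2.3]{GTBH}, in the easy case
of a compact subgroup.

\begin{proposition}\label{bounded}
Let $G$ be a precompact group of bounded order.
\begin{enumerate}
\item[(a)] $\alpha_G$ is continuous if and only if all compact subsets of
$G^\w$ are finite.
\item[(b)] $\alpha_G$ is onto if and only if each compact subset of $G$ lies
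in a compact subgroup of $G$.
\end{enumerate}
The group $G$ is reflexive exactly when both conditions hold.
\end{proposition}

\begin{proof}
The characters of $G$ are the restrictions of those of $\varrho G$. They
generate the topology of $G$ and take their values in one finite subgroup of
$\T$. Hence their kernels are open, $G$ is protodiscrete, and $C^\perp$ is
open in $G^\w$ for each compact $C\subset G$. By Lemma~\ref{eval}, the last
assertion will follow from (a) and (b).

(a) If $K\subset G^\w$ is finite, then $\ker K$ is open. If $\ker K$ is
open, then it has finite index by precompactness, so $K$ is finite. Now
apply Lemma~\ref{eval}.

(b) Suppose that $\alpha_G$ is onto. Let $C\subset G$ be compact and let $S$
be the closed subgroup of $\varrho G$ generated by $C$. Evaluation at a
point $s\in S$ is trivial on the open subgroup $C^\perp$. It is therefore
continuous on $G^\w$ and equals $\alpha_G(g)$ for some $g\in G$. Characters
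separate the points of $\varrho G$, so $s=g$. Thus the compact group $S$
lies in $G$.

Conversely, assume the condition in (b) and let $\Psi\in G^\ww$. Then
$\Psi(S^\pol)\subset\T_+$ for some compact subgroup $S$ of $G$, and so
$\Psi$ is trivial on $S^\perp$. Characters of $S$ extend to $\varrho G$, so
restriction identifies the abstract group $G^\w/S^\perp$ with the discrete
group $S^\w$. By Pontryagin duality for $S$, the character $\Psi$ is
evaluation at a point of $S$.
\end{proof}

\section{The extension theorem}
One topological fact is needed. It is Lemma~3.1 of \cite{GTBH}, and we give
a shortened form of the argument found there.

\begin{lemma}\label{proto}
A group $G$ is protodiscrete whenever it has a closed subgroup $H$ such that
$H$ and $G/H$ are protodiscrete.
\end{lemma}

\begin{proof}
Given a neighborhood $V$ of $0$ in $G$, choose an open subgroup $C$ of $H$
inside $V$, and a symmetric open neighborhood $W\subset V$ of $0$ with
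$(W+W+W)\cap H\subset C$. As $G/H$ is protodiscrete, there is an open
subgroup $M$ of $G$ with $H\subset M\subset W+H$. Replacing $W$ by
$W\cap M$, we may assume that $W+H=M$. Then $W+W\subset W+H$, and the choice
of $W$ improves this to $W+W\subset W+C$. So $W+C$ is an open subgroup of
$G$ contained in $V+V$.
\end{proof}

We can now prove items (1) and (2) of Theorem~\ref{main} together. Recall
that $P$-groups are protodiscrete and have no infinite compact subsets.

\begin{proposition}\label{ext}
Let $H$ be a closed subgroup of $G$. If $H$ and $G/H$ are reflexive
protodiscrete groups without infinite compact subsets, then so is $G$. If,
moreover, $H$ and $G/H$ are $P$-groups, then so is $G$.
\end{proposition}

\begin{proof}
The group $G$ is protodiscrete by Lemma~\ref{proto}. A compact subset of $G$
meets finitely many cosets of $H$, each in a finite set, and so is finite.
Hence Lemma~\ref{crit} applies to $H$, $G/H$ and $G$. Let $K\subset G^\w$ be
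compact. We must show that $\ker K$ is open.

The restrictions to $H$ of the members of $K$ form a compact subset of
$H^\w$. By Lemma~\ref{crit}, $H\cap\ker K$ is open in $H$. Choose an open
subgroup $U$ of $G$ with $U\cap H\subset\ker K$, and put
\[
L=(K\cdot U^\perp)\cap H^\perp .
\]
This set is compact, by (F2) and because $H^\perp$ is closed. The natural
map $H^\perp\to(G/H)^\w$ is continuous, since $(G/H)^\w$ has the topology of
pointwise convergence. Applying Lemma~\ref{crit} to the image of $L$, we
find that $(\ker L)/H$ is open in $G/H$. So $\ker L$ is open in $G$.

Let $\chi\in K$. Since $\chi$ is trivial on $U\cap H$, the formula
\[
\varphi(u+h)=\chi(h)\qquad(u\in U,\ h\in H)
\]
defines a homomorphism on $U+H$. Extend it to $G$ by (F1). The extension is
trivial on $U$, hence continuous, so $\varphi\in U^\perp$. Then
$\chi\varphi^{-1}$ belongs to $L$ and agrees with $\chi$ on $U$. It follows
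that
\[
U\cap\ker L\subset\ker K,
\]
and $\ker K$ is open.

If $H$ and $G/H$ are $P$-groups, start with a $\sigma$-compact set $K$. Its
restriction to $H$ and the set $L$ are then $\sigma$-compact, and the same
argument applies with part (b) of Lemma~\ref{crit} in place of part (a).
\end{proof}

\section{Non-reflexive extensions of compact groups}\label{sec:ex}
As in \cite[Section~4]{GTBH}, we add a dense subgroup of the second factor
to the graph of a discontinuous homomorphism, and exhibit a compact set that
lies in no compact subgroup. The saving comes from the choice of the
homomorphism.

\begin{proposition}\label{nonext}
Let $L$ be a noncompact pseudocompact group of exponent $2$, and let
$\kappa$ be an infinite cardinal. There is a non-reflexive pseudocompact
group $G$ with a closed subgroup $N\cong L$ such that
$G/N\cong\Z(2)^\kappa$.
\end{proposition}

\begin{proof}
Put $X=\Z(2)^\kappa$, and let $C\subset X$ consist of $0$ and the unit
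vectors. The set $C$ is compact and generates a proper dense subgroup of
$X$. Pick $a\in\varrho L\setminus L$. Since $X$ is a vector space over
$\Z(2)$, there is a homomorphism $f$ of $X$ onto $\{0,a\}$ that vanishes on
$C$. Define
\[
G=\{(x,y)\in X\times\varrho L: y\in f(x)+L\},\qquad N=\{0\}\times L .
\]

A dense subgroup of a compact group is pseudocompact if and only if it meets
every nonempty $G_\delta$-set \cite{CR2}. So each coset $f(x)+L$ meets every
nonempty $G_\delta$-set of $\varrho L$. This has two consequences. First,
$G$ meets every nonempty $G_\delta$-set of $X\times\varrho L$, and is
therefore pseudocompact. Second, the projection $G\to X$ maps
$G\cap(O\times V)$ onto $O$ whenever $O\subset X$ and $V\subset\varrho L$
are nonempty and open. The projection is thus open and onto, with kernel
$N$, and $G/N\cong X$.

A compact subgroup of $G$ containing the compact set $C\times\{0\}$ would
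contain $X\times\{0\}$. But $(x,0)\notin G$ when $f(x)=a$. By
Proposition~\ref{bounded}, $G$ is not reflexive.
\end{proof}

The case $\kappa=2^\cont$ of the following is \cite[Example~4.3]{GTBH}.

\begin{example}
For every infinite $\kappa$, some non-reflexive pseudocompact group $G$ has
a closed, reflexive, $\omega$-bounded subgroup $N$, dual to a reflexive
$P$-group, with $G/N\cong\Z(2)^\kappa$.
\end{example}

\begin{proof}
By \cite[Theorem~3]{GRT}, the $P$-modification of an uncountable product of
nontrivial discrete groups is reflexive, and its dual is reflexive,
$\omega$-bounded and noncompact. Apply Proposition~\ref{nonext} to the dual
$L$ of $P\Z(2)^\cont$.
\end{proof}

\section{A non-reflexive $P$-modification}\label{sec:P}
Let $X=D\cup\{\infty\}$ be the one-point compactification of an uncountable
discrete space $D$. The free Abelian topological group $A(X)$ is
$\sigma$-compact. It is reflexive by Pestov's theorem that this holds for
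every zero-dimensional compact space \cite{Pes}. The next statement is
\cite[Example~5.3]{GTBH}. We use the compact set of
\cite[Lemma~5.2]{GTBH}, credited there to \cite{Ban}, but build it directly
in the dual. It is then unnecessary to identify either $PA(X)$ or its dual.

\begin{example}
The group $G=PA(X)$ is not discrete, while $G^\ww$ is discrete. In
particular, $G$ is not reflexive.
\end{example}

\begin{proof}
The point $\infty$ is not a $G_\delta$-set in the subspace $X$ of $A(X)$, so
$G$ is not discrete.

Let $c_d$, for $d\in D$, and $c_\infty$ be the continuous homomorphisms
$A(X)\to\Z$ extending the characteristic functions of $\{d\}$ and of $X$,
respectively. For each $g\in G$, only finitely many of the integers $c_x(g)$
are nonzero, and they all vanish only if $g=0$. For $x\in X$, the characters
$g\mapsto t^{c_x(g)}$ with $t\in\T$ form a compact subgroup $K_x$ of $G^\w$.
Since $G^\w$ has the topology of pointwise convergence, each neighborhood of
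$1$ contains all but finitely many $K_x$. Hence $K=\bigcup_{x\in X}K_x$ is
compact.

By (F3), every element of $K^\pol$ has the form $\alpha_G(g)$. It is trivial
on each subgroup $K_x$, so all the $c_x(g)$ vanish and $g=0$. Thus
$K^\pol=\{1\}$ and $G^\ww$ is discrete.
\end{proof}

\end{document}
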